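\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\lip}{lip}

\title[Twice differentiable roots]{A short proof that real roots can be chosen
twice differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof that the roots of a curve of monic
real-rooted polynomials of degree $n$ can be chosen $C^1$ if the coefficients
are $C^n$, and twice differentiable if they are $C^{2n}$.
\end{abstract}

\maketitle

In \cite{KLM} Kriegl, Losik, and Michor found twice differentiable roots for
every $C^{3n}$-curve of monic real-rooted polynomials of degree $n$. They
started from Bronshtein's theorem \cite{Br}, which gives differentiable roots
with locally bounded derivative for $C^n$-curves, and on the way they showed
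that differentiable roots of $C^{2n}$-curves are $C^1$; see also \cite{Ma}.
Colombini, Orr\`u, and Pernazza \cite{COP} lowered $3n$ to $2n$ and $2n$ to $n$.
Other proofs of Bronshtein's theorem are due to Wakabayashi \cite{Wa}, to
M\'etivier \cite{Me}, and to Parusi\'nski and Rainer \cite{PR}, who also recover
the $C^1$ result of \cite{COP}.

Here we prove the whole theorem of \cite{KLM}, including Bronshtein's part,
under the weaker hypotheses of \cite{COP}. No result of these papers is used.
There are three simplifications. First, the Lipschitz estimate (Claim~1) needs
no factorization. In \cite{PR} the polynomial is split uniformly at every scale,
and weighted bounds for all derivatives of all coefficients are carried through
the induction. We estimate a single function of one variable, using the signs of
the polynomial at the two critical points nearest to a root. Second, one
expansion at a point (Claim~2) serves for all three regularity statements.
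Third, the passage from local to global is a single application of Tychonoff's
theorem. It replaces an induction on the degree, a maximal interval argument,
and the separate study of four sets of multiple points in \cite{KLM}.

Several ingredients are borrowed. Comparing a polynomial with its derivatives
goes back to \cite{Br}. The note \cite{Me} also argues by induction on the
degree; we have seen only its opening, and claim no priority for the plan of
Claim~1. The final estimate of $f'(0)$ in that claim is the usual argument for
Glaeser's inequality \cite{Gl}. As in \cite{PR}, we bound Taylor coefficients by
sup norms, and we get continuity of the derivative from a uniform Lipschitz
bound. Splitting and dividing by $t$ in Claim~2 is the method of \cite{AKLM} and
\cite{KLM}. Tychonoff's theorem is a familiar tool for other selection problems,
see e.g.\ \cite{IDK}; we know of no earlier use of it for differentiable roots.

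The orders $n$ and $2n$ below are optimal by \cite{COP}. By an example in
\cite{KM}, even $C^\infty$ coefficients do not guarantee roots of class
$C^{1,\gamma}$ for any $\gamma>0$.

We call a monic polynomial \emph{hyperbolic} if all its roots are real. Let $P$
be a curve of hyperbolic polynomials of degree $n$ on an interval. A \emph{root}
of $P$ is any function $y$ with $P(t)(y(t))=0$ for all $t$. A
\emph{parametrization} is an $n$-tuple of functions with
$P(t)(x)=\prod_j(x-x_j(t))$. The \emph{ordered} parametrization is the one with
$x_1\le\dots\le x_n$.

\begin{theorem}
Let
\[
P(t)(x)=x^n+\sum_{k=1}^n(-1)^ka_k(t)\,x^{n-k},\qquad t\in\R,
\]
be hyperbolic for each $t$, with continuous coefficients. Then the ordered
parametrization is continuous, and the following hold.
\begin{enumerate}
\item If $P$ is $C^n$, then it has a differentiable parametrization.
\item If $P$ is $C^n$, then every differentiable parametrization is $C^1$. In
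particular, its derivative is locally bounded.
\item If $P$ is $C^{2n}$, then it has a twice differentiable parametrization.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|a_k|\le M^k$ for all $k$, then all roots lie in $[-2M,2M]$, since
$\sum_kM^k|x|^{n-k}<|x|^n$ outside this interval. So for a convergent sequence
of hyperbolic polynomials the ordered root vectors are bounded, and each of
their cluster points is an ordered root vector of the limit. Thus hyperbolic
polynomials form a closed set, on which the ordered roots are continuous.

\begin{claim}
For each $n$ there is a constant $L_n$ with the following property. Let $M>0$,
and let $P$ be a $C^n$-curve of hyperbolic polynomials of degree $n$ on
$[\alpha-4n,\beta+4n]$ with $|a_k^{(i)}|\le M^k$ for $1\le k\le n$ and
$0\le i\le n$. Then its ordered roots are $L_nM$-Lipschitz on $[\alpha,\beta]$.
\end{claim}

Dividing the roots by $M$, we may assume $M=1$, so that they lie in $[-2,2]$. We
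use induction on $n$, with $L_1=1$. Let $n\ge2$, and let $C$ denote various
constants depending only on $n$. By Rolle's theorem $\frac1n\partial_xP$ is
hyperbolic, and its ordered roots $\xi_j$ satisfy $x_j\le\xi_j\le x_{j+1}$. Hence
\begin{equation}
(-1)^{n-j}P(t)(\xi_j(t))\ge0. \tag{I}
\end{equation}
The coefficients of $\frac1n\partial_xP$ are $\frac{n-k}na_k$, so by induction
the $\xi_j$ are $L_{n-1}$-Lipschitz on $[\alpha-4,\beta+4]$.

Suppose that $c=x_i(s)$ is a simple root of $P(s)$, where $s\in(\alpha,\beta)$.
We shall show that $|x_i'(s)|\le C$. Let $0<d_1\le\dots\le d_{n-1}\le4$ be the
distances $|\xi_j(s)-c|$ in increasing order, and put
\[
D=d_2\cdots d_{n-1},\qquad f(h)=P(s+h)(c)\quad(|h|\le4),
\]
with $D=1$ if $n=2$. Then $f(0)=0$ and $|f^{(n)}|\le 2^n$. By the implicit
function theorem $x_i'(s)$ exists and $|x_i'(s)|=|f'(0)|/(nd_1D)$. So we need
$|f'(0)|\le Cd_1D$.

Let $d=d_1$, or let $n\ge3$ and $d=d_2$. Suppose that $|h|\le d$ and
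$|\xi_j(s)-c|\le d$. For $x$ between $c$ and $\xi_j(s+h)$ we have $|x-c|\le Cd$,
and therefore
\[
|\partial_xP(s+h)(x)|=n\prod_l|x-\xi_l(s+h)|\le n\prod_l(Cd+d_l)\le C\,dD.
\]
Now (I) and the mean value theorem give
\begin{equation}
(-1)^{n-j}f(h)\ge-C\,d^2D
\qquad\text{if }|h|\le d\text{ and }|\xi_j(s)-c|\le d. \tag{II}
\end{equation}

We first use this to show that
\begin{equation}
|f(h)-f'(0)h|\le Ch^2D\qquad\text{for }|h|\le d_1. \tag{III}
\end{equation}
For $n=2$ this is just Taylor's theorem, so let $n\ge3$. With $d=d_2$, (II)
applies to two consecutive indices $j$. Hence $|f(h)|\le Cd_2^2D$ for
$|h|\le d_2$. For these $h$ we have $|h|^{n-2}\le D$, so Taylor's formula reads
\[
f(h)=\sum_{k=1}^{n-1}b_kh^k+\rho(h),\qquad|\rho(h)|\le C|h|^n\le Ch^2D.
\]
Thus the polynomial $\sum_kb_kd_2^ku^k$ is bounded by $Cd_2^2D$ for $|u|\le1$.
All norms on the space of polynomials of degree less than $n$ are equivalent, so
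$|b_k|d_2^k\le Cd_2^2D$. This gives $|b_kh^k|\le Ch^2D$ for $k\ge2$ and
$|h|\le d_2$, and (III) follows.

Next take $d=d_1$ in (II), with $\xi_j(s)$ nearest to $c$. Together with (III)
we obtain $(-1)^{n-j}f'(0)h\ge-Cd_1^2D$ for both $h=d_1$ and $h=-d_1$. So
$|f'(0)|\le Cd_1D$, as required.

Finally let $I\subseteq[\alpha,\beta]$ be an open interval, and let $V$ be the
open set of those $t\in I$ at which $x_i(t)$ is simple. Then
$x_i(I)\subseteq x_i(V)\cup\bigcup_j\xi_j(I)$, and $|x_i'|\le C$ on $V$.
Comparing Lebesgue measures, we see that the interval $x_i(I)$ has length at
most $(C+(n-1)L_{n-1})|I|$. This proves Claim~1.

\medskip

The theorem is trivial for $n=1$, so from now on we fix $n\ge2$. We shall divide
coefficients by powers of $t$, and the following classes record what survives.
Put $\theta=t\,\frac d{dt}$. For $k\ge0$ let $\E_k$ consist of the germs $g+R$
at $0$, where $g$ is $C^\infty$, $R(0)=0$, $R$ is $C^n$ off $0$, and
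\[
\theta^iR=o(t^k)\qquad\text{for }0\le i\le n.
\]
These germs are continuous, and $\E_{k+1}\subseteq\E_k$. We need three further
properties.

\smallskip
(a) \emph{If $k\ge n$, then $C^k\subseteq\E_k$.} Take for $g$ the Taylor
polynomial of order $k$. Then $t^iR^{(i)}=o(t^k)$ for $i\le n$, and each
$\theta^iR$ is a linear combination of these functions.

\smallskip
(b) \emph{If $f\in\E_k$ is $O(t^l)$, where $l\le k$, then $f/t^l$ extends to a
germ in $\E_{k-l}$.} Indeed $g=O(t^l)$, so $g/t^l$ is smooth, and
$\theta^i(R/t^l)=t^{-l}(\theta-l)^iR$.

\smallskip
(c) \emph{If $f=(f_1,\dots,f_m)$ has components in $\E_k$ and $\Phi$ is smooth
near $f(0)$, then $\Phi(f)\in\E_k$.} Write
$\Phi(g+R)=\Phi(g)+\sum_\nu R_\nu\Psi_\nu(g,R)$ with smooth $\Psi_\nu$. By the
chain rule $\theta^i(\Psi_\nu(g,R))$ is bounded for $i\le n$. Now apply the
Leibniz rule.

\smallskip
For a function $e$ we write
$\lip e(t)=\limsup_{t'\to t}|e(t')-e(t)|/|t'-t|$.

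\begin{claim}
Let $r\ge0$, and let $P$ be a curve of hyperbolic polynomials of degree $m\le n$
with coefficients in $\E_{rn}$. Then there are a continuous parametrization $x$
near $0$ and real polynomials $p_j$ of degree at most $r$ such that, as
$0\ne t\to0$,
\[
(x_j-p_j)(t)=o(t^r),\qquad\lip(x_j-p_j)(t)=o(t^{r-1}).
\]
\end{claim}

Draw small disjoint circles centered at the distinct roots of $P(0)$. For a
monic polynomial $S$ near $P(0)$, the roots of $S$ inside one of the circles
have the power sums $\frac1{2\pi i}\oint z^kS'(z)/S(z)\,dz$. By Newton's
identities the corresponding monic factor of $S$ depends smoothly on $S$. By (c)
the resulting factors of $P(t)$ have coefficients in $\E_{rn}$, and we may treat
them separately. After a translation in $x$ we may thus assume $P(0)(x)=x^m$. We
use induction on $r$.

For $r=0$ take the ordered roots and $p_j=0$. Since $a_k(0)=0$, we have
$\theta^ia_k=o(1)$ for $0\le i\le n$. The coefficients of the curve
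$u\mapsto P(te^u)$ have the derivatives $(\theta^ia_k)(te^u)$. So for any $M>0$,
Claim~1 applies to this curve with $[\alpha,\beta]=[-1,1]$ once $t\ne0$ is small
enough. At $u=0$ it gives $|t|\lip x_j(t)\le L_mM$. Hence
$\lip x_j(t)=o(t^{-1})$.

Let $r\ge1$. The sum of the squares of the roots is a polynomial in the
coefficients, so it lies in $\E_{rn}\subseteq\E_2$. It is nonnegative and
vanishes at $0$, so it is $O(t^2)$. Hence all roots are $O(t)$, and
$a_k=O(t^k)$. By (b) the curve $Q(t)(z)=t^{-m}P(t)(tz)$ has coefficients
$a_k/t^k\in\E_{(r-1)n}$. It is hyperbolic for $t\ne0$, and by continuity also for
$t=0$. Induction gives a parametrization $z$ of $Q$ and polynomials $q_j$. Then
$x_j=tz_j$ and $p_j=tq_j$ are as required, because
\[
\lip(x_j-p_j)\le|z_j-q_j|+|t|\lip(z_j-q_j).
\]
This proves Claim~2.

\medskip

We return to the curve $P$ of the theorem and assume that it is $C^{rn}$, where
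$r=1$ or $r=2$. By (a), Claim~2 applies at each $s\in\R$. We fix a resulting
parametrization $x^s$ on an open interval $U_s\ni s$, with polynomials $p^s_j$.
Distinct polynomials of degree at most $r$ differ near $s$ by at least a
positive multiple of $|t-s|^r$. So we may take $U_s$ so small that
\[
x^s_i(t)\ne x^s_j(t)\qquad
\text{if }p^s_i\ne p^s_j\text{ and }t\in U_s\setminus\{s\}.
\]
For each $p$ among the $p^s_j$, the union of the graphs of those $x^s_j$ with
$p^s_j=p$ will be called the \emph{bundle} of $p$ at $s$. Over
$U_s\setminus\{s\}$ these finitely many bundles are disjoint and relatively
closed. By connectedness,
\begin{equation}
\text{a continuous root stays in one bundle over each component of }
U_s\setminus\{s\}. \tag{IV}
\end{equation}
Call a root, continuous or not, \emph{regular at $s$} if its graph over the
whole of $U_s$ lies in a single bundle at $s$.

\begin{claim}
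Let the root $y$ be regular at $s$, lying in the bundle of $p$. Then $y$ is
differentiable at $s$ and $y'(s)=p'(s)$. If $y$ is differentiable on $U_s$, then
$y'(t)=p'(t)+o(|t-s|^{r-1})$ as $t\to s$.
\end{claim}

The first assertion holds because $y(s)=p(s)$ and $y(t)=p(t)+o(|t-s|^r)$. For
the second, let $t\in U_s\setminus\{s\}$. There are an index $j$ with $p^s_j=p$
and a sequence $t_\nu\to t$, $t_\nu\ne t$, with $y(t_\nu)=x^s_j(t_\nu)$. By
continuity also $y(t)=x^s_j(t)$. Hence $|(y-p)'(t)|\le\lip(x^s_j-p)(t)$, and
Claim~2 gives the assertion.

\medskip
\noindent\emph{Proof of} (2).
Take $r=1$, and let $y$ be a differentiable root and $s\in\R$. By (IV), $y$ lies
in the bundle of some $p_-$ to the left of $s$ and of some $p_+$ to the right.
Both affine functions $p_\pm$ must be the tangent of $y$ at $s$. So $y$ is
regular at $s$, and $y'$ is continuous at $s$ by Claim~3.

\medskip
\noindent\emph{Proof of} (1) \emph{and} (3).
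Take $r=1$ for (1) and $r=2$ for (3). It suffices to find a parametrization
whose components are regular at every point. Indeed, by Claim~3 each component
$y$ is then differentiable everywhere, and for $r=2$ the same claim gives
\[
y'(t)=y'(s)+p''(s)(t-s)+o(|t-s|)\qquad\text{at every }s.
\]

Let $X_t\subset\R^n$ be the finite set of all arrangements of the roots of
$P(t)$. The set of all parametrizations, continuous or not, is
$X=\prod_{t\in\R}X_t$. It is compact by Tychonoff's theorem. Let
$K_s\subseteq X$ consist of the parametrizations whose components are all
regular at $s$. Prescribing a bundle at $s$ for each component restricts each
factor $X_t$ separately, and so defines a closed subset of $X$. As a finite
union of such sets, $K_s$ is closed.

Given $s_1<\dots<s_N$, choose disjoint compact intervals $I_l\subset U_{s_l}$
with $s_l$ in the interior of $I_l$. Use $x^{s_l}$ on $I_l$, and the ordered
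parametrization on the closures of the $N+1$ remaining intervals. At a common
endpoint two adjacent pieces differ by a permutation. Renumbering the pieces one
after another from left to right, we get a continuous parametrization on $\R$.
Each of its components lies in one bundle near $s_l$, and hence over all of
$U_{s_l}$ by (IV). Thus $K_{s_1}\cap\dots\cap K_{s_N}\ne\emptyset$. By
compactness $\bigcap_{s\in\R}K_s\ne\emptyset$.
\end{proof}

\end{document}
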